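\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On edge-density of $K(2k+1,k)$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K(2k+1,k)$ be the Kneser graph on the $k$-subsets of a $(2k+1)$-set. We prove that, apart from short odd cycles, every $n$-vertex graph that is minimal with no homomorphism to $K(2k+1,k)$ has at least $\frac{(4k+1)n-2}{4k-1}$ edges. Equality occurs for every $k$. It follows that every planar graph of odd girth at least $4k+1$ maps to $K(2k+1,k)$. This settles the Kneser relaxation of the Jaeger--Zhang conjecture, which was known for $k\le 2$; for larger $k$ the best sufficient odd girth was $4k+3$. We also determine all obstructions of maximum average degree exactly $2+\frac1k$, which strengthens the recent solution of the Chen--Raspaud conjecture by Wu and Lu.
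\end{abstract}

\section{Introduction}

A \textit{homomorphism} of a graph $G$ to a graph $H$ is a map $V(G)\to V(H)$ that sends edges to edges. When one exists we write $G\to H$. The graph $G$ is \textit{$H$-critical} if $G\not\to H$ while $G'\to H$ for all proper subgraphs $G'$ of $G$. Graphs are finite, and may have loops and parallel edges.

The vertices of the \textit{Kneser graph} $K(2k+1,k)$ are the $k$-subsets of $\Omega=\{1,\dots,2k+1\}$, two of them being adjacent when they are disjoint. For $k=1$ this is the triangle, and for $k=2$ it is the Petersen graph. The \textit{odd girth} of a graph is the least length of an odd cycle in it. We call an odd cycle \textit{short} if its length is less than $2k+1$, and \textit{tight} if its length is $2k+1$.

For positive integers $a,b,c$ with $a+b+c=2k+1$, let $T_{a,b,c}$ be obtained from $K_4$ by replacing the edges of its three perfect matchings with paths of lengths $a$, $b$ and $c$, respectively. We prove the following.

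\begin{theorem}\label{th main}
Let $k\ge2$, and let $G$ be a $K(2k+1,k)$-critical graph that is not a short odd cycle. Then
$$|E(G)|\ge\frac{(4k+1)|V(G)|-2}{4k-1}.$$
If $a,b,c$ are all odd, then $T_{a,b,c}$ is such a graph and attains equality.
\end{theorem}

\subsection{Preliminaries}

We fix $k\ge 2$ and write $\OO=K(2k+1,k)$. A \textit{color} is a vertex of $\OO$, and a \textit{coloring} is a homomorphism to $\OO$. Every permutation of $\Omega$ induces an automorphism of $\OO$. For a color $A$ and an integer $\ell\ge0$, put
$$p(\ell)=k-\lfloor \ell/2\rfloor,\qquad
C_\ell(A)=\begin{cases}A&\text{if $\ell$ is even,}\\ \Omega\setminus A&\text{if $\ell$ is odd.}\end{cases}$$
The following description of walks in $\OO$ is standard.

\begin{observation}\label{obs walk}
Colors $S$ and $A$ are joined by a walk of length $\ell$ if and only if $|S\cap C_\ell(A)|\ge p(\ell)$.
\end{observation}

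\begin{proof}
Two steps either leave a color unchanged or exchange one of its elements, and every exchange is possible. This gives the even case. For odd $\ell$, apply the even case to the neighbors of $A$, which are the $k$-subsets of $\Omega\setminus A$.
\end{proof}

In particular, any two colors are joined by walks of all lengths $\ell\ge2k$. They are joined by a walk of length $2k-1$ exactly when they are distinct. A cycle is colorable unless it is a short odd cycle.

\subsection{Motivations and applications}

For $k=1$, the bound of Theorem~\ref{th main} is the following result, which gives a short proof of Gr\"otzsch's Theorem.

\begin{theorem}[\cite{KY}]\label{th KY}
Every simple $K_3$-critical graph $G$ satisfies $|E(G)|\ge\frac{5|V(G)|-2}{3}$.
\end{theorem}

The Jaeger--Zhang conjecture extends Gr\"otzsch's Theorem by asserting that every planar graph of odd girth at least $4k+1$ maps to $C_{2k+1}$. Since $C_{2k+1}\to K(2k+1,k)$, it predicts that these graphs map to $K(2k+1,k)$. Dvo\v{r}\'ak, \v{S}krekovski and Valla~\cite{DSV} proved this relaxation for $k=2$.

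For general $k$, Klostermeyer and Zhang~\cite{KZ2} showed that odd girth $10k-7$ suffices. Later bounds were proved for the target $C_{2k+1}$. The work of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ} gives $6k+1$. Very recently Naserasr~\cite{N26}, building on Jafari's work on circular flows (see~\cite{J}), reached $4k+3$. To our knowledge, this was also the best bound for the target $K(2k+1,k)$ when $k\ge3$. We obtain the predicted value.

\begin{theorem}\label{th planar}
Every planar graph of odd girth at least $4k+1$ admits a homomorphism to $K(2k+1,k)$. So does every projective planar graph of girth at least $4k+1$.
\end{theorem}

\begin{proof}
Take a counterexample $G$ with $n$ vertices and $m$ edges, where $n+m$ is minimum. It is $\OO$-critical and is not a short odd cycle. It is $2$-connected because $\OO$ is vertex-transitive.

In the planar case, let $g\ge4k+1$ be the odd girth of $G$. The Folding Lemma~\cite{KZ1} says that if a facial cycle has length other than $g$, then two vertices at distance two along it can be identified without changing the odd girth. This would produce a smaller planar counterexample, so all faces have length $g$.

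In both cases Euler's formula now gives $(4k-1)m\le(4k+1)(n-1)$, contrary to Theorem~\ref{th main}.
\end{proof}

The \textit{maximum average degree} $mad(G)$ is the largest average degree of a nonempty subgraph of $G$. Chen and Raspaud~\cite{CR} conjectured the next statement and proved it for $k=2$. Wu and Lu recently proved it in full.

\begin{theorem}[\cite{WL}]\label{th WL}
If $G$ has odd girth at least $2k+1$ and $mad(G)<2+\frac1k$, then $G\to K(2k+1,k)$.
\end{theorem}

Through Euler's formula, this covers planar graphs of girth $4k+2$. Theorem~\ref{th main} raises the threshold for the average degree of large critical graphs from $2+\frac4{4k}$ to $2+\frac4{4k-1}-o(1)$. It also decides the boundary case of Theorem~\ref{th WL}.

\begin{theorem}\label{th brooks}
Let $G$ have odd girth at least $2k+1$ and $mad(G)\le2+\frac1k$. Then $G\to K(2k+1,k)$ if and only if $G$ contains no $T_{a,b,c}$ with $a,b,c$ all odd.
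\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{th main}. For sufficiency, suppose that $G$ has an $\OO$-critical subgraph $G'$, with $n$ vertices and $m$ edges. Then
$$4k(m-n)\le 2n\le(4k-1)(m-n)+2.$$
Hence $m-n\le2$, $n\le4k$ and $m\le4k+2$.

Gerards~\cite{G} proved that a non-bipartite graph maps to its shortest odd cycle unless it contains an odd-$K_4$ or an odd-$K_3^2$. The former is a subdivision of $K_4$ in which all four triangles become odd cycles. The latter consists of three odd cycles joined in pairs by three paths, possibly of length zero, and its cycle space has dimension $4$. As $G'$ is connected and $m-n\le 2$, it must contain an odd-$K_4$.

The four odd cycles of this subgraph cover each of its edges twice. So they are all tight, and the subgraph is all of $G'$. This forces $G'=T_{a,b,c}$ for some $a,b,c$.

Suppose that two of $a,b,c$ are even. Color the tight cycle that avoids a vertex $v$ of degree $3$. On this cycle, the far ends of the three paths at $v$ are joined by paths of lengths $a+b$, $a+c$ and $b+c$. Since $p(a)+p(b)+p(c)=2k$, the coloring extends to $G'$ by Lemma~\ref{lem helly}(i) below, a contradiction.
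\end{proof}

\begin{rem}
We do not prove the Jaeger--Zhang conjecture itself. Nor do we claim that $4k+1$ is optimal for the Kneser target: Naserasr~\cite{N13} has conjectured that $2k+3$ suffices. Our examples of equality in Theorem~\ref{th main} have $4k$ vertices, so a better bound may hold for larger graphs.
\end{rem}

We use the potential method of Kostochka and Yancey~\cite{KY}, in the form that Das, Pavan, Sen and Taruni~\cite{DPST} developed for pushable homomorphisms. From that article we take the plan of proving a gap lemma, using it to identify two neighbors of a vertex of degree $3$, and discharging along chains. Replacing the chains at a vertex by paths between their far ends is a device from work on the Chen--Raspaud conjecture; see the rooted star replacement of Nazarczuk~\cite{Naz} and the work of Choi discussed there.

Two further ingredients are needed. The gap lemmas of~\cite{KY,DPST} substitute the target for a colored subgraph, and $\OO$ is too dense for that. We substitute instead a set of vertices whose colors are prescribed up to a permutation of $\Omega$. Also, to treat all $k$ at once, we prove a Helly property of walks in $\OO$.

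\section{Proof of Theorem~\ref{th main}}

We begin with the examples. The graph $T_{a,b,c}$ has $4k$ vertices, $4k+2$ edges and odd girth $2k+1$. Suppose that $a,b,c$ are odd and that it has a coloring, with colors $A_1,\dots,A_4$ on the vertices of degree $3$. Observation~\ref{obs walk} gives $\sum_{i<j}|A_i\cap A_j|\le a+b+c-3=2k-2$. Thus $|A_1\cup\dots\cup A_4|\ge 2k+2$, which is impossible. Its proper subgraphs of minimum degree at least $2$ are cycles or arise by deleting one of the six paths. They all have too few edges for the inequality of Theorem~\ref{th main}, so that inequality will imply that $T_{a,b,c}$ is critical.

We prove the inequality for a larger class of objects. A \textit{clustered graph} is a graph together with a family of disjoint nonempty vertex sets, called \textit{clusters}, and an injection $\iota_X:X\to V(\OO)$ for each cluster $X$. A \textit{coloring} of it is a homomorphism to $\OO$ that agrees on each cluster $X$ with $\tau_X\circ\iota_X$, for some permutation $\tau_X$ of $\Omega$. A subgraph inherits its nonempty intersections with the clusters. A clustered graph is \textit{critical} if it has no coloring but all its proper subgraphs do.

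Vertices in clusters are \textit{tied}, and the others are \textit{free}. A \textit{branch vertex} is a free vertex of degree at least $3$. Let $\eps=0$ if $k=2$, and $\eps=1$ if $k\ge3$. Suppose that $G$ has $n_0$ free vertices and $n_1$ clusters, and that the degrees of its tied vertices sum to $r$. Its \textit{potential} is
$$\rho(G)=(4k+1)n_0-(4k-1)|E(G)|+(6-\eps)n_1+\eps r.$$
The \textit{weight} of a path $P$ of length $\ell$ is $w(P)=4k+1-2\ell$. Joining two vertices of $G$ by a copy of $P$ with new free inner vertices lowers $\rho$ by $w(P)$, less $\eps$ for each tied end.

We show that \textit{every critical clustered graph other than a short odd cycle has potential at most $2$}. With no clusters, this is the required inequality. Suppose that it fails. Choose a counterexample $M$ with the fewest branch vertices, then the fewest edges, then the fewest clusters. Thus $\rho(M)\ge3$, and $M$ has no short odd cycle and no isolated vertex. For a subgraph $H$ of $M$, put
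$$\partial(H)=\sum_{v\in V(H),\ v\text{ free}}\big(\deg_M(v)-\deg_H(v)\big).$$

\begin{lemma}[Gap Lemma]\label{lem gap}
Let $H$ be a subgraph of $M$ with at least one edge. Then
\begin{enumerate}[(i)]
\item $\rho(H)\ge3$;
\item $\rho(H)\ge6-2\eps+\eps\,\partial(H)$, if $H\ne M$;
\item $\rho(H)\ge7-\eps+\eps\,\partial(H)$, if $H$ misses a branch vertex or an entire cluster of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho^*=\rho-\eps\,\partial$, so that $\rho^*(M)\ge3$. Let $H\ne M$. We may add to $H$ the remaining vertices of every cluster that it meets, as this changes neither $\rho$ nor $\partial$.

Fix a coloring $f$ of $H$. In $M$, delete the edges of $H$ and identify the vertices of $H$ that have the same color. Make the resulting vertices a single cluster $X$, labeled by $f$, in place of the clusters of $H$. A coloring of this new clustered graph would give a coloring of $M$. So the new graph has a critical subgraph $W$, which meets $X$ because $M$ is critical.

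Now $W$ has no more branch vertices than $M$, and it has fewer edges. So either $\rho(W)\le2$ or $W$ is a short odd cycle. A short odd cycle with $j$ tied vertices has potential at most $4k-2-j(4k-5-\eps)$. This equals $3+\eps$ for $j=1$, and is at most $0$ for $j\ge2$. Call $W$ \textit{exceptional} if $\rho(W)\ge3$. In that case $W$ is a cycle, its only tied vertex lies in $X$, and $\rho(W)\le3+\eps$.

Let $H'\subseteq M$ arise from $H$ by adding the edges of $W$ with their ends. Let $a$ be the number of these edge-ends at free vertices of $H$. Let $\partial'$ be the contribution of the new vertices to $\partial(H')$. Then
$$\rho(H')=\rho(H)+\rho(W)-(6-\eps)-\eps a,\qquad \partial(H')=\partial(H)-a+\partial'.$$
Therefore
$$\rho^*(H)-\rho^*(H')\ge\begin{cases}3-2\eps+\eps\,\partial'&\text{if $W$ is exceptional,}\\ 4-\eps&\text{otherwise.}\end{cases}$$
Repeating this step leads to $M$, which proves (i) and (ii).

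For (iii), consider the step in which the missing branch vertex or cluster first appears. If it is not exceptional, then $\rho^*$ drops by at least $4-\eps$. If it is exceptional, then the new object is a branch vertex, and it has degree $2$ after the step. So $\partial'\ge1$ and another step follows. The two steps lower $\rho^*$ by at least $(3-\eps)+1$.
\end{proof}

\subsection{Reducible configurations of $M$}

A \textit{node} is a branch vertex or a tied vertex. A \textit{chain} is a path, possibly closed, whose ends are nodes and whose inner vertices are free and of degree $2$. Its length is its number of edges. If the chains at a branch vertex $v$ have lengths $\ell_1,\dots,\ell_d$, we put
$$\sigma(v)=\sum_i(2k-\ell_i),\qquad \pi(v)=\sum_i p(\ell_i).$$
We write $w(v)$ for the total weight of these chains. Thus $w(v)=2\sigma(v)+d$ and $w(v)\ge4\pi(v)-d$.

The \textit{reduced weight} $w'(P)$ of a chain $P$ is $w(P)-1$ if its length is odd and at most $2k-3$, and is $w(P)$ otherwise.

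\subsubsection{Using criticality}

The graph $M$ has no free vertex of degree less than $2$, and none of its components is a cycle of free vertices. So its edges are partitioned into chains. By Observation~\ref{obs walk}, every chain has length at most $2k-1$. No chain is closed, since it would be a short odd cycle or a removable even cycle. Two chains with the same ends have lengths of different parity, since otherwise one could be mapped onto the other. Counting every chain at both its ends gives
\begin{equation}\label{eq sum}
-2\rho(M)=\sum_{v\text{ branch}}\big(w(v)-8k-2\big)+\sum_{X\text{ cluster}}\Big(\sum_{P\text{ at }X}\big(w(P)-2\eps\big)-12+2\eps\Big).
\end{equation}
In sums over the chains at $X$, a chain is counted once for each end in $X$.

\begin{lemma}\label{lem cluster}
Every cluster $X$ of $M$ satisfies $\sum_{P\text{ at }X}(w'(P)-2\eps)\ge12-2\eps$.
\end{lemma}

\begin{proof}
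Let $M_1$ consist of $X$ and the chains with both ends in $X$. Suppose that $M=M_1$. By criticality, $M$ is a single chain. Its ends have distinct labels, so its length is not $2k-1$. Then $\rho(M)\le6+\eps-5\le2$, a contradiction.

Hence we can color $M_1$. We can also color the graph obtained from $M$ by deleting $X$ and the inner vertices of the chains at $X$. Apply a uniformly random permutation of $\Omega$ to the coloring of $M_1$. A chain with exactly one end in $X$ \textit{fails} if the colors of its ends do not extend to it. Some chain always fails, so the failure probabilities sum to at least $1$. Suppose that the lemma is false for $X$.

First let $k\ge3$, so that the numbers $w'(P)-2$ sum to at most $9$. Observation~\ref{obs walk} gives the number of colors that a chain forbids at one end when its other end is colored:
$$\begin{array}{c|cccc}
\text{length}&2k-1&2k-2&2k-3&2k-4\\ \hline
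w'-2&1&3&4&7\\
\text{forbidden colors}&1&k+1&k^2+k+1&(k+1)(k^2+2)/2
\end{array}$$
For these lengths the failure probability is at most $(w'-2)/10$. Indeed, for $k=3$ the last row is $1,4,13,22$ out of $35$ colors. When $k$ grows by one, the number of colors more than triples, while these entries do not.

So some chain at $X$ is shorter than $2k-4$. Length $2k-5$ gives $w'-2=8$, and smaller lengths give at least $11$. Thus there is one chain of length $2k-5$, and at most one more chain, of length $2k-1$. The first allows at least two colors and the second forbids one. The probabilities again sum to less than $1$.

Now let $k=2$, so that the reduced weights sum to at most $11$. The lengths $1,2,3$ have reduced weights $6,5,3$ and failure probabilities $\frac7{10},\frac3{10},\frac1{10}$. Hence there are exactly two chains at $X$, of lengths $1$ and $2$. Let $x_1,x_2$ be their respective ends in $X$.

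If $x_1=x_2$, then $X=\{x_1\}$, and making $x_1$ free gives a counterexample with fewer clusters and no new branch vertex. Let $x_1\ne x_2$. The first chain allows three colors at $x_1$, and the second forbids at $x_2$ the three neighbors of some color $A$. Give $x_1$ an allowed color $S\ne A$. Permutations fixing $S$ let the color of $x_2$ range over all three neighbors of $S$, or over all six colors at distance two from $S$. One of these is not adjacent to $A$. So $M$ is colorable, a contradiction.
\end{proof}

\subsubsection{Using a Helly property}

An \textit{$(s,t)$-system} consists of a set $U$ of size $s+t$, subsets $C_1,\dots,C_d$ of $U$, and positive integers $p_1,\dots,p_d$, such that the numbers $q_i=p_i+t-|C_i|$ satisfy $1\le q_i\le t-1$. A \textit{solution} is an $s$-set $S\subseteq U$ with $|S\cap C_i|\ge p_i$ for all $i$. With $B_i=U\setminus C_i$, the $i$th constraint is equivalent to $|B_i\setminus S|\ge q_i$.

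The system is \textit{pairwise solvable} if any one or two of its constraints have a solution. By choosing a $p_i$-subset of $C_i$ and a $p_j$-subset of $C_j$ with the largest possible overlap, we see that this means
$$p_i\le s\quad\text{and}\quad p_i+p_j\le s+|C_i\cap C_j|\qquad(i\ne j).$$
A pair $ij$ is \textit{saturated} if the second inequality is an equality. In that case
\begin{equation}\label{eq sat}
|C_i\cap C_j|=p_i+p_j-s,\qquad |B_i\cap B_j|=q_i+q_j-t.
\end{equation}
An element $x$ is \textit{admissible} if $x\in C_i$ whenever $p_i=s$, and $x\in C_i\cup C_j$ whenever $ij$ is saturated.

To \textit{select} $x$, we delete it from all sets, lower $s$ by one, lower $p_i$ by one if $x$ was in $C_i$, and discard the constraints with $p_i=0$. This keeps $t$ and the remaining $q_i$ unchanged. Adding $x$ to a solution of the new system solves the old one. Selecting an admissible element preserves pairwise solvability.

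We shall repeatedly use the fact that pairs, no two of which are disjoint, form a star or a triangle.

\begin{lemma}\label{lem sets}
A pairwise solvable $(s,t)$-system with $\sum p_i\le2s$ and $\sum(q_i-1)\le2t-3$ has a solution.
\end{lemma}

\begin{proof}
We use induction on $s$, and may assume that $d\ge3$. Suppose that $p_a=s$ for some $a$. For each $i\neq a$, choose $p_i$ elements of $C_i\cap C_a$. At most $s$ elements are chosen, and any $s$-subset of $C_a$ containing them is a solution. So let all $p_i<s$.

If an admissible element lies in two of the sets $C_i$, we select it and apply induction. So assume that there is no such element. Note that if $h\ge3$ of the sets $C_i$ are pairwise disjoint, then summing over their indices gives
\begin{equation}\label{eq disj}
\sum p_i\le s-(h-1)t+\sum q_i\le s-(h-3)(t-1)\le s.
\end{equation}

Call a saturated pair $ij$ \textit{active} if $B_i\cap B_j\ne\emptyset$. If no pair is active, then all elements are admissible. So all the $C_i$ are disjoint, and (\ref{eq disj}) yields a solution.

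By (\ref{eq sat}), an active pair has $p_i+p_j\ge s$ and $q_i+q_j\ge t+1$. In particular, no two active pairs are disjoint. Suppose that the active pairs form a triangle $abc$, or that $ab$ is the only active pair and $c$ is any third index. An element in two of $C_a,C_b,C_c$ would be admissible. So these sets are pairwise disjoint, and (\ref{eq disj}) contradicts $p_a+p_b\ge s$.

Thus the active pairs form a star, with center $a$ and a set $N$ of at least two leaves. An element of $\bigcap_{b\in N}C_b$ would be admissible, so the sets $B_b$ with $b\in N$ cover $B_a$. By (\ref{eq sat}),
$$|B_a|\le\sum_{b\in N}(q_b-1)-|N|(t-1-q_a)\le(2t-2-q_a)-2(t-1-q_a)=q_a.$$
But $|B_a|=s-p_a+q_a>q_a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem helly}
Let $A_1,\dots,A_d$ be colors, and let $\ell_1,\dots,\ell_d\in\{1,\dots,2k-1\}$ satisfy $\sum(2k-\ell_i)\le4k-1$. Suppose that $A_i$ and $A_j$ are joined by a walk of length $\ell_i+\ell_j$ for all $i\ne j$, and that one of the following holds:
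\begin{enumerate}[(i)]
\item $\sum p(\ell_i)\le2k$;
\item $d\ge4$ and all $\ell_i\ge2$;
\item $d=3$, all $\ell_i$ are odd, and $A_1\cup A_2\cup A_3\ne\Omega$.
\end{enumerate}
Then some color is joined to every $A_i$ by a walk of length $\ell_i$.
\end{lemma}

\begin{proof}
We must solve the $(k,k+1)$-system on $\Omega$ given by $C_i=C_{\ell_i}(A_i)$ and $p_i=p(\ell_i)$. It is pairwise solvable. We have $q_i=k+1-\lceil\ell_i/2\rceil\in\{p_i,p_i+1\}$ and $p_i+q_i=2k+1-\ell_i$. Hence
\begin{equation}\label{eq pq}
\sum p_i+\sum q_i\le4k-1+d.
\end{equation}
This gives $\sum(q_i-1)\le2k-1$. So Lemma~\ref{lem sets} settles (i). In case (iii), $\sum p_i\le2k+1$ and some element lies in all three sets $C_i$. We select it and apply Lemma~\ref{lem sets}.

In case (ii), we have $p_i\le k-1$, and (\ref{eq pq}) gives $\sum(p_i-1)\le2k-3$. The sets $B_i$ and the numbers $q_i$ form a $(k+1,k)$-system, which we call the \textit{dual}. In it the roles of $p_i$ and $q_i$ are exchanged. It has the same saturated pairs, and its solutions are the complements of the original ones.

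We claim that some $x\in\Omega$ lies in exactly one of $C_i,C_j$ for every saturated pair $ij$. Put $a_i=2k-\ell_i$, so that $1\le a_i\le 2k-1$. By (\ref{eq sat}), a saturated pair excludes exactly $a_i+a_j-(2k-1)$ elements. As $\sum a_i\le4k-1$, no two pairs that exclude something are disjoint. If these pairs form a star, they exclude at most $\sum a_i-(2k-1)\le2k$ elements. If they form a triangle, they exclude at most $2(4k-2)-3(2k-1)=2k-1$ elements, since $d\ge4$. This proves the claim.

The element $x$ is admissible in both systems. Suppose that it lies in $h$ of the sets $C_i$, and so in $d-h$ of the sets $B_i$. By (\ref{eq pq}),
$$\sum p_i-h\le2(k-1)\qquad\text{or}\qquad\sum q_i-(d-h)\le2k.$$
Select $x$ in the original system in the first case, and in the dual in the second. Lemma~\ref{lem sets} then gives a solution.
\end{proof}

\subsubsection{Using potential}

Let $v$ be a branch vertex of a clustered graph $G$, with $\sigma(v)\le4k-1$. Suppose that its chains $P_1,\dots,P_d$ have lengths $\ell_i\le2k-1$ and far ends $z_i\ne v$. Define $G_v$ by deleting $v$ and the inner vertices of its chains, and adding a new path of length $\ell_i+\ell_j$ between $z_i$ and $z_j$ for each pair with $\ell_i+\ell_j\le2k-1$.

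The graph $G_v$ has fewer branch vertices than $G$. Sending each new path along $P_i$ and $P_j$ defines a homomorphism $G_v\to G$. So $G_v$ has no short odd cycle if $G$ has none. In every coloring of $G_v$, the colors of the $z_i$ are joined by the walks required in Lemma~\ref{lem helly}.

\begin{observation}\label{obs elim}
Let $W$ be a critical subgraph of $G_v$, and let $H$ be its image in $G$. Then $\rho(H)\le\rho(W)$. If $v$ has degree at least $3$ in $H$, then $\rho(H)\le\rho(W)-2$, unless $d=3$ and $\ell_1+\ell_2+\ell_3=2k+1$.
\end{observation}

\begin{proof}
Each new path lies in $W$ entirely or contributes no edge to it. If none lies in $W$, then $H=W$. Otherwise the pairs used by $W$ form a star or a triangle, because $\sigma(v)\le4k-1$. No tied vertex has larger degree in $H$ than in $W$.

For a star with center $i$ and $h$ leaves, we get $\rho(W)-\rho(H)\ge2(h-1)\ell_i$. For a triangle, say on $1,2,3$, we get $\rho(W)-\rho(H)\ge2(\ell_1+\ell_2+\ell_3)-(4k+1)$. Finally, $\sigma(v)\le4k-1$ gives $\ell_1+\ell_2+\ell_3\ge2k+1+(d-3)$.
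\end{proof}

A branch vertex is \textit{special} if it has degree $3$ and its chains have odd lengths that sum to $2k+1$.

\begin{lemma}\label{lem exact}
Let $v$ be a branch vertex of $M$.
\begin{enumerate}[(i)]
\item We have $\sigma(v)\ge4k$ or $\pi(v)\ge2k+1$. In particular, if $v$ has degree $3$ and is not special, then its chains have total length at most $2k$.
\item If $\deg(v)\ge4$ and no chain at $v$ has length $1$, then $\sigma(v)\ge4k$.
\item Let $v$ be special, with chains $P_1,P_2,P_3$. Then a tight cycle through $P_1\cup P_2$ and a tight cycle through $P_1\cup P_3$ continue from the far end of $P_1$ along different edges.
\end{enumerate}
\end{lemma}

\begin{proof}
If one of the statements fails, then $\sigma(v)\le4k-1$. It suffices to show that every coloring $f$ of $M_v$ then yields a coloring of $M$. Indeed, $M_v$ will have a critical subgraph, which has potential at most $2$ by the choice of $M$. By Observation~\ref{obs elim}, its image contradicts Lemma~\ref{lem gap}(i).

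For (i) and (ii), use the corresponding parts of Lemma~\ref{lem helly}. For (iii), suppose that both cycles continue along an edge $z_1y$. The first cycle contains a path of even length $\ell_3-1$ from $y$ to $z_2$, and this path lies in $M_v$. So
$$|f(z_2)\cap f(y)|+|f(z_2)\cap f(z_1)|\ge p(\ell_3-1)+p(\ell_1+\ell_2)=k.$$
As $f(y)$ and $f(z_1)$ are disjoint, $f(z_2)\subseteq f(y)\cup f(z_1)$. The same holds for $f(z_3)$. Hence Lemma~\ref{lem helly}(iii) applies.
\end{proof}

\begin{lemma}\label{lem fold}
Let $P$ be a chain of $M$ of length at most $2k-3$ between branch vertices $u$ and $v$, where $\deg(u)=3$. Suppose that the other two chains at $u$ do not both have length $1$ and do not lie on a common tight cycle. Then
\begin{enumerate}[(i)]
\item $v$ is not special;
\item if $u$ is special, $\deg(v)\ge4$, and all chains at $v$ other than $P$ have length at least $2$, then $\sigma(v)\ge4k+1$.
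\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) or (ii) fails. One of $u,v$ is special, so $P$ is the only chain between them. Let $x,y$ be the neighbors of $u$ outside $P$, where $y$ is an inner vertex of a chain. Let $y'$ be the other neighbor of $y$. Form $M'$ by identifying $y$ with $x$, that is, by deleting $y$ and adding a new edge $xy'$. Since $M\to M'$, the graph $M'$ has no coloring.

A short odd cycle of $M'$ would use the new edge. Replacing that edge by $xuyy'$ would give an odd closed walk of length at most $2k+1$ in $M$. This walk would be a tight cycle through $x,u,y$, which is excluded. So $M'$ has no short odd cycle.

In $M'$ the vertex $u$ has degree $2$, and only $x$ can be a new branch vertex. The chain $P$ has grown by one edge, and the other chains at $v$ are unchanged. Hence the lengths at $v$ satisfy the hypotheses of Lemma~\ref{lem helly}(i) or (ii), respectively. In the first case they sum to $2k+2$. Therefore $M'_v$ has no coloring, and it has a critical subgraph $W$ with $\rho(W)\le2$.

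Let $H'$ be the image of $W$ in $M'$, so that $\rho(H')\le2$. By Lemma~\ref{lem gap}(i), $H'$ contains the new edge. Delete this edge and take the union with the path $xuyy'$, obtaining a subgraph $H$ of $M$.

Suppose first that $u\in V(H')$. Then $H'$ contains $P$ and $xu$, so $\rho(H)\le\rho(H')+2$. If $v$ has degree at least $3$ in $H'$, then Observation~\ref{obs elim} gives $\rho(H)\le2$. Otherwise $\partial(H)\ge1$ and $\rho(H)\le4$. Both contradict Lemma~\ref{lem gap}.

Now let $u\notin V(H')$. Then $\rho(H)\le\rho(H')+4\le6$ and $\partial(H)\ge1$. By Lemma~\ref{lem gap}(iii), $v\in V(H)$. Since $w(P)\ge7$, we get $\rho(H\cup P)<0$, a contradiction.
\end{proof}

A chain at a special vertex is \textit{open} for that vertex if it has length at most $2k-3$ and the other two chains there lie on no common tight cycle. An open chain that leads to a branch vertex satisfies the hypotheses of Lemma~\ref{lem fold}.

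\begin{lemma}\label{lem open}
The following hold in $M$.
\begin{enumerate}[(i)]
\item If the chains at a branch vertex of degree $3$ have total length at least $2k$, then some two of them lie on no common tight cycle.
\item Every special vertex has an open chain.
\item Let $v$ be a branch vertex of degree $3$ whose chains $P_1,P_2,P_3$ have total length $2k$. If $P_1$ and $P_2$ are open for special vertices $u_1$ and $u_2$, then each of $u_1,u_2$ has at least two open chains.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise, let $H$ be the union of three tight cycles, one for each pair of chains. Say $H$ has $n$ vertices and $m$ edges. The cycles are distinct and odd, so they are independent in the binary cycle space. Hence $m\ge n+2$. Also $m\le3(2k+1)-2k=4k+3$.

If all vertices of $H$ are free, then $\rho(H)=2m-(4k+1)(m-n)\le4$. A tied vertex contributes at most $6+5\eps\le4k-1$ in place of $4k+1$. So Lemma~\ref{lem gap}(i) shows that $H$ has no tied vertex and that $m=n+2$.

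If $H\ne M$, then $\partial(H)\ge1$ by criticality, contrary to Lemma~\ref{lem gap}(ii). Thus $H=M$. By Lemma~\ref{lem exact}(i), every branch vertex $z$ has $w(z)-8k-2\ge2-\deg(z)$. Now (\ref{eq sum}) gives $\rho(M)\le m-n=2$, a contradiction.

(ii) This follows from (i), unless the lengths at the special vertex $u$ are $1,1,2k-1$. In that case let $x,y,z$ be the respective far ends. If neither $ux$ nor $uy$ is open, then $x$ and $y$ are both adjacent to $z$. Let $H$ consist of the cycle $uxzyu$ and the long chain. If $H$ has a tied vertex, then $\rho(H)\le2$. Otherwise $\rho(H)=5$ and $\partial(H)\ge2$. Both contradict Lemma~\ref{lem gap}.

(iii) The length of $P_3$ is even. Apply Lemma~\ref{lem fold}(i) to $P_1$ and to $P_2$, with $v$ in the role of $u$. It shows that $P_2\cup P_3$ and $P_1\cup P_3$ lie on tight cycles. By (i), every tight cycle through $P_1$ therefore contains $P_3$.

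Let $Q,Q'$ be the other chains at $u_1$. By Lemma~\ref{lem exact}(iii), one of them, say $Q$, lies on no tight cycle with $P_1$. If one of them has length $2k-1$, we may take it as $Q$, since together with $P_1$ and $P_3$ it has more than $2k+1$ edges. Then $Q'$ is open for $u_1$. The argument for $u_2$ is the same.
\end{proof}

Lemma~\ref{lem helly}(ii) does not cover chains of length $1$, and one more reduction is needed for them. Let $v$ be a branch vertex of degree at least $4$ with exactly one chain $uv$ of length $1$. Let $P_i$, for $i\in I$, be its other chains, and put
$$D(v)=4k+3-\sum_{i\in I}w'(P_i).$$
If $D(v)\ge1$, we call $v$ \textit{needy} and the node $u$ its \textit{sponsor}.

\begin{lemma}\label{lem needy}
Let $v$ be needy, with sponsor $u$. Then $D(v)\le k$, and one of the following holds:
\begin{enumerate}[(a)]
\item $uv$ and three other chains at $u$ have total weight at least $12k-1+D(v)$;
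\item $D(v)=1$, and $uv$ and two other chains at $u$ have total weight at least $8k+5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_i$ have length $\ell_i\ge2$ and far end $z_i$, and put $p_i=p(\ell_i)$. We have $z_i\ne u$, since $P_i$ and $uv$ can form neither an even cycle nor a short odd cycle. Note that
\begin{equation}\label{eq red}
w'(P_i)\ge4p_i-2\qquad\text{and}\qquad w'(P_i)\ge3p_i.
\end{equation}

Call $i$ \textit{blocked} if some tight cycle contains $uv$ and $P_i$. For each blocked $i$, fix such a cycle, and let $u_i$ be the neighbor of $u$ on it other than $v$. Let $b$ be the number of distinct vertices $u_i$, and let $b+e$ be the number of blocked indices. Put
$$y=\sum_{i\in I}p_i-e-k.$$
By (\ref{eq red}) and $D(v)\ge1$, we have $y\le(k+2)/3$.

\medskip\noindent\textbf{Claim.} There is no set $J$ of unblocked indices with $\sum_{i\in J}p_i\ge y$ and $|I|\ge\max\{2|J|+1,\,3|J|-1\}$.

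\medskip\noindent\textit{Proof of the claim.} Take such a set $J$ of minimum size $j$. Form $M'$ by deleting $v$ and the inner vertices of its chains, and joining $u$ to each $z_i$ by a new path. This path has length $\ell_i-1$ if $i\in J$, and $\ell_i+1$ otherwise. Then $M'$ has fewer branch vertices than $M$.

Suppose that $M'$ has a coloring $f$. The candidates for the color of $v$ are the $k+1$ sets obtained by deleting one element from $C=\Omega\setminus f(u)$. A chain $P_i$ with $i\in J$ forbids no candidate. For $i\notin J$, the new path shows that $|C\cap C_{\ell_i}(f(z_i))|\ge p_i$. A candidate is forbidden only if equality holds and the deleted element lies in this intersection. So $P_i$ forbids at most $p_i$ candidates.

If $i$ is blocked, then $P_i$ forbids the candidate $f(u_i)$, as otherwise $\OO$ would have a closed walk of length $2k-1$. Altogether, at most $\sum_{i\notin J}p_i-e\le k$ candidates are forbidden. So $M$ is colorable. This contradiction shows that $M'$ has no coloring.

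Next, suppose that $M'$ has a short odd cycle. It uses one or two new paths. Rerouting it through $v$ gives an odd closed walk in $M$. This walk is no longer than the cycle, unless all the new paths used have indices in $J$. In that case it is longer by two, so it is a tight cycle. If one path is used, its index is blocked, which is excluded. If two are used, with indices $i,i'$, then $\ell_i+\ell_{i'}\le2k+1$ and so $p_i+p_{i'}\ge k$. But the minimality of $J$ gives $p_i,p_{i'}\le y-1<k/2$.

Hence $M'$ has a critical subgraph $W$ with $\rho(W)\le2$. Let $A$ be the set of indices of the new paths in $W$. It is nonempty because $M$ is critical. Replace these paths by $uv$ and the chains $P_i$ with $i\in A$. This gives $H\subseteq M$ with
$$\rho(H)\le4+2j-2|A\setminus J|.$$
Moreover, $\partial(H)\ge|I\setminus A|$ and $|I\setminus A|+|A\setminus J|\ge|I|-j$.

Suppose that $H$ contains all branch vertices and meets all clusters. Adding a chain $P_i$ with $i\notin A$ lowers the potential by at least $3-\eps\ge2$. Adding all of them gives potential at most $4+4j-2|I|\le2$, a contradiction.

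So Lemma~\ref{lem gap}(iii) applies to $H$. If $k=2$, then $j\le1$ and $\rho(H)\le6$, a contradiction. If $k\ge3$, then $6+|I\setminus A|\le4+2j-2|A\setminus J|$, whence $|I|\le3j-2$. This is again a contradiction.~$\blacksquare$

\medskip
Taking $J=\emptyset$ shows that $y\ge1$. So $\sum p_i\ge k+1$, and (\ref{eq red}) gives $D(v)\le k$.

For blocked $i$, the chain at $u$ that starts with $uu_i$ follows the fixed cycle and ends no later than $z_i$. Its length is therefore at most $2k-\ell_i$, and its weight is at least $4k+2-w(P_i)$.

If $b\ge3$, choose three blocked indices with distinct $u_i$. Their chains $P_i$ have total weight at most $4k+6-D(v)$. So $uv$ and the three corresponding chains at $u$ have total weight at least
$$(4k-1)+3(4k+2)-(4k+6-D(v))=12k-1+D(v),$$
and (a) holds.

Now let $b\le2$. Let $g$ be the number of unblocked indices, and let $h$ of them have $p_i\ge2$. Thus $|I|=b+e+g\ge3$. By (\ref{eq red}), $\sum(4p_i-w'(P_i))\le2(b+e)+g+h$. Equivalently,
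\begin{equation}\label{eq count}
4y-3+D(v)+2e\le2b+g+h.
\end{equation}

\noindent\textbf{Case 1:} $y\ge3$. By (\ref{eq count}), we have $g+h\ge y$, $|I|\ge2y-1$ and $|I|\ge4y-4-h$. Taking the unblocked indices with $p_i\ge2$ first, we find a set $J$ of $j=\max\{\lceil y/2\rceil,y-h\}\ge2$ unblocked indices with $\sum_{i\in J}p_i\ge y$. The two bounds on $|I|$ give $|I|\ge3j-1\ge2j+1$, contrary to the claim.

\smallskip\noindent\textbf{Case 2:} $y=2$. The claim gives $h=0$. Then $g\ge2$ by (\ref{eq count}), so the claim also gives $|I|\le4$. Now (\ref{eq count}) forces $b=g=2$, $e=0$ and $D(v)=1$.

\smallskip\noindent\textbf{Case 3:} $y=1$. The claim gives $g=0$, so $e\ge1$. Now (\ref{eq count}) forces $b=2$, $e=1$ and $D(v)=1$, and it holds with equality. So each of the three chains has $w'(P_i)=4p_i-2$, which is at least $6$ by (\ref{eq red}).

\smallskip
In Cases 2 and 3, choose two blocked indices with distinct $u_i$. The remaining chains $P_i$ have total reduced weight at least $6$. Hence the two chosen chains have total weight at most $(4k+2)-6+2=4k-2$. So $uv$ and the two corresponding chains at $u$ have total weight at least $(4k-1)+2(4k+2)-(4k-2)=8k+5$, and (b) holds.
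\end{proof}

\subsection{Discharging}

Give each branch vertex $v$ and each cluster $X$ the initial charge
$$ch(v)=w(v)-(8k+2),\qquad ch(X)=\sum_{P\text{ at }X}\big(w(P)-2\eps\big)-(12-2\eps).$$
By (\ref{eq sum}), the total charge is $-2\rho(M)<0$.

\medskip\noindent\textbf{Discharging rules:} Charge taken from a tied vertex is deducted from its cluster.
\begin{enumerate}[(R1)]
\item A special vertex with $j$ open chains takes $\frac1j$ from the far end of each of them.
\item A needy vertex $v$ takes $D(v)$ from its sponsor.
\end{enumerate}

Under (R1), a node pays at most $w(P)-w'(P)\le1$ along a chain $P$. Under (R2), it pays at most $k$, and only along a chain of length $1$. No vertex is both special and needy, so a node pays under at most one rule along each chain.

\begin{lemma}\label{lem charge}
After (R1) and (R2), every branch vertex and every cluster has nonnegative charge.
\end{lemma}

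\begin{proof}
We first consider a sponsor $u$. We claim that there are at most four chains at $u$ whose total weight, less the payments of $u$ along them, is at least $8k+2$.

Suppose that $u$ sponsors a vertex $v$ satisfying Lemma~\ref{lem needy}(a), and take the four chains given there. If they all have length $1$, then at least $4(3k-1)\ge8k+2$ remains. Otherwise $u$ pays at most $D(v)+2k+1$ along them, and at least $10k-2\ge8k+2$ remains. If $u$ sponsors no such vertex, then it pays at most $1$ along every chain, and the three chains of Lemma~\ref{lem needy}(b) prove the claim.

Every chain retains weight at least $3$ after a payment from one of its ends. Also $8k+2\ge8\eps+(12-2\eps)$. So $u$, or the cluster containing it, ends with nonnegative charge.

A cluster with no sponsor ends with nonnegative charge by Lemma~\ref{lem cluster}. It remains to consider a branch vertex $v$ that is not a sponsor.

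If $v$ is special, then $ch(v)=-1$. It receives $1$ by Lemma~\ref{lem open}(ii), and it pays nothing by Lemma~\ref{lem fold}(i).

Let $v$ have degree $3$ and not be special. Its chains have total length $L\le2k$ by Lemma~\ref{lem exact}(i), and $ch(v)=4k+1-2L$. If $L\le2k-1$, then $ch(v)\ge3$, which covers all payments. If $L=2k$, then $ch(v)=1$ and at most two chains have odd length. If $v$ pays along both, then each payment is at most $\frac12$ by Lemma~\ref{lem open}(iii).

Finally, let $\deg(v)\ge4$. There are four cases.
\begin{itemize}
\item At least two chains at $v$ have length $1$. Then the reduced weights at $v$ sum to at least $2(4k-2)+6=8k+2$.
\item The vertex $v$ pays along some chain, and no other chain at $v$ has length $1$. Then $\sigma(v)\ge4k+1$ by Lemma~\ref{lem fold}(ii), so $w(v)-\deg(v)\ge8k+2$.
\item The vertex $v$ pays nothing, and no chain at $v$ has length $1$. Then $w(v)\ge8k+4$ by Lemma~\ref{lem exact}(ii).
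\item Exactly one chain at $v$ has length $1$, and $v$ does not pay along it. After (R1), the charge of $v$ is at least $-D(v)$. If this is negative, then $v$ is needy and receives $D(v)$.
\end{itemize}
In each case the final charge is nonnegative.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th main}.} The rules preserve the total charge, which is negative. This contradicts Lemma~\ref{lem charge}, so there is no counterexample $M$. In particular, every $\OO$-critical graph $G$ other than a short odd cycle satisfies $(4k+1)|V(G)|-(4k-1)|E(G)|\le2$. The graphs $T_{a,b,c}$ were treated at the start of this section.\qed

\end{document}
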